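\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\1{\mathbf{1}}
\def\F{\mathcal{F}}
\def\cost{\mathrm{cost}}
\def\Bin{\mathrm{Bin}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Random $k$-SAT and the Limits of Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Achlioptas $k$-SAT process, an on-line rule keeps one out of every $l$ random clauses. Dani, D\'{\i}az, Hayes and Moore showed that two choices can lower the satisfiability threshold by a factor $1+1/(4k^2)$. They asked whether a constant number of choices can lower it by a constant factor for all $k$. We prove that the answer is no: a constant factor requires exponentially many choices in $k$.

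For large $k$ we also find the order of the best possible decrease, for all $2\le l\le e^{k/100}$. For fixed $l$ it is a $\Theta(k^{-l/(l-1)})$ fraction of the threshold. The proof builds on Perkins's method of shortening the chosen clauses to a subcritical 2-SAT formula, which we apply only to the rare clauses that would destroy most of the solutions.
\end{abstract}

\section{Introduction}

Since Erd\H{o}s and R\'enyi \cite{ER} located the birth of the giant component in a random graph, one way to probe a phase transition has been to ask how far a small amount of control can move it. In an Achlioptas process, a player is offered $l$ random edges in each round and keeps one. Two choices are enough to postpone the giant component \cite{BF} or to bring it forward \cite{BK,FGS}, in both cases by a constant factor. No rule can speed up a monotone property by more than a factor $l$, since only $l$ edges are seen per round. That factor is attained for Hamiltonicity \cite{KLS}, and Fraiman, Lichev and Mitsche \cite{FLM} give general conditions under which it is or is not attained.

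The corresponding transition for Boolean formulas is the satisfiability threshold. A formula made of $rn$ uniformly random $k$-clauses on $n$ variables is satisfiable with high probability if $r<r_k$, and unsatisfiable with high probability if $r>r_k$. Friedgut \cite{Fr} proved this with $r_k$ allowed to depend on $n$. The limiting constant was shown to exist for large $k$ by Ding, Sly and Sun \cite{DSS}, and recently for every $k$ by Carenini \cite{Ca}, with a second proof in \cite{OA}. The first moment method and the work of Achlioptas and Peres \cite{AP} give
\begin{equation}\label{rk}
2^k\ln 2-O(k)\le r_k\le 2^k\ln 2 .
\end{equation}

Choices were brought to this problem by Sinclair and Vilenchik \cite{SV}, who delayed the 2-SAT threshold. Perkins \cite{Pe} delayed the threshold for every $k$. His rule favors clauses with positive literals, and his proof cuts each chosen clause down to two literals and shows that the resulting 2-SAT formula is subcritical. Dani, D\'{\i}az, Hayes and Moore \cite{DDHM} reduced the number of choices needed, and Chatterjee \cite{Ch} applied the same reduction to other rules. With three choices the delay is already exponential in $k$.

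Much less is known about making the formula unsatisfiable \emph{early}. The best rule known, from \cite{DDHM}, prefers clauses that lie inside a fixed subset of the variables. With two choices it lowers the threshold by a factor $1+\Theta(1/k^2)$. The only limit we know of in the literature is the trivial factor $l$. The third open question of \cite{DDHM} asks whether two choices, or any constant number, can lower the threshold by a constant factor for all $k$.

In this work we answer that question in the negative. Since the statement concerns every rule, it must cover rules that inspect the current solution set and keep whichever clause damages it most. Their clauses are neither independent nor uniform, so neither the usual second moment computation nor Friedgut's theorem applies. The reduction to 2-SAT is well suited to this situation, because a sub-clause implies its clause however that clause was chosen. Shortening every clause is far too costly at densities near $2^k\ln 2$. We show that it is enough to shorten a tiny fraction of them.

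Our contributions are the following:
\begin{enumerate}
\item We show that $l=l(k)$ choices can lower the threshold by a constant factor only if $l$ is exponential in $k$.
\item We determine the largest possible decrease up to an absolute constant factor, for large $k$ and all $2\le l\le e^{k/100}$. To this accuracy the rule of \cite{DDHM} is optimal.
\item We show that satisfiability up to density $(1-o_k(1))2^k\ln2$ requires only an upper bound on the conditional probability of each clause given the earlier ones.
\end{enumerate}

\section*{Notation}

The variables are $x_1,\dots,x_n$, and assignments are vectors $\sigma,\tau\in\{\pm1\}^n$. Literals are denoted by $y$. A $k$-clause is a disjunction of $k$ literals on distinct variables, and $\pi$ is the uniform distribution on $k$-clauses. An event holds whp if its probability tends to $1$ as $n\to\infty$ with $k$ and $l$ fixed. Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute. We write $H(a)=-a\ln a-(1-a)\ln(1-a)$. For a function $w$ on assignments, $w(S)=\sum_{\sigma\in S}w(\sigma)$.

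\section{On-Line Rules for $k$-SAT: The Model}
\label{modelSec}

We use the $l$-clause process of \cite{Pe}:
\begin{enumerate}
\item The formula $\Phi_0$ has no clauses.
\item At step $t$, the rule is offered $l$ independent samples from $\pi$.
\item It must keep one of them, $C_t$, and then $\Phi_t=\Phi_{t-1}\wedge C_t$.
\end{enumerate}
The rule may depend on $n$, on everything it has seen so far, and on its own random bits. Its running time is unlimited, but it does not see future offers.

\begin{defn}
Let $r^-(k,l)$ be the supremum of those $r$ such that, for every $l$-clause rule, $\Phi_{\lfloor rn\rfloor}$ is satisfiable whp.
\end{defn}

Let $\F_t$ be the history through step $t$, and let $\nu_t$ be the conditional law of $C_t$ given $\F_{t-1}$. The kept clause can belong to a set $\mathcal A$ only if some offered clause does, and it must belong to $\mathcal A$ if all of them do. So, simultaneously for all sets $\mathcal A$ of clauses,
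\begin{align}
\nu_t(\mathcal A)&\le l\,\pi(\mathcal A), \label{U}\\
\nu_t(\mathcal A)&\ge \pi(\mathcal A)^l. \label{D}
\end{align}
These are the only properties of the rule that we use.

\section{Results}
\label{ResultsSec}

Put
\[
L=L(k,l)=k^{-l/(l-1)}\,\ln\Big(2+\frac{l}{\ln k}\Big).
\]

\begin{thm}\label{MainThm}
There are absolute constants $k_0$ and $A$ such that, for $k\ge k_0$ and $2\le l\le e^{k/100}$,
\[
(1-AL)\,2^k\ln 2\;\le\; r^-(k,l)\;\le\;(1-L/16)\,2^k\ln2 .
\]
\end{thm}

By (\ref{rk}), this says that $1-r^-(k,l)/r_k=\Theta(L)$. For two choices the decrease is $\Theta(k^{-2})$. For fixed $l$ and large $k$ it is $\Theta(k^{-l/(l-1)})$, and for $k\le l\le e^{k/100}$ it is $\Theta((\ln l)/k)$. Since $r^-(k,l)$ is nonincreasing in $l$, we have $r^-(k,l)/r_k\to1$ as $k\to\infty$ if and only if $\ln l=o(k)$.

Our second result is slightly weaker quantitatively, but it is not tied to Achlioptas processes.

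\begin{thm}\label{DensThm}
Let $k\ge k_0$ and $2\le l\le e^{k/100}$. Let $C_1,C_2,\dots$ be any random sequence of $k$-clauses whose conditional laws satisfy (\ref{U}). If
\[
r\le 2^k\Big(\ln 2-H\Big(\frac{\ln (4l)}{k}\Big)-\frac1{k^2}\Big),
\]
then the conjunction of the first $\lfloor rn\rfloor$ clauses is satisfiable whp.
\end{thm}

\section{Proofs}
\label{ProofSec}

Throughout, $k$ is larger than a suitable absolute constant, $2\le l\le e^{k/100}$, and $n$ is large in terms of $k$. Both lower bounds come from one lemma.

\begin{lem}\label{MainLem}
There is an absolute constant $A_0$ with the following property. Let $m=\lfloor c\,2^kn\rfloor$ with $c>0$, and suppose that either
\begin{enumerate}
\item[(a)] (\ref{U}) holds and $c\le \ln 2-H(\ln(4l)/k)-k^{-2}$, or
\item[(b)] (\ref{U}) and (\ref{D}) hold and $c\le \ln 2-A_0L$.
\end{enumerate}
Then $\Phi_m$ is satisfiable whp.
\end{lem}

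Case (a) is Theorem \ref{DensThm}. Case (b) is the lower bound of Theorem \ref{MainThm}, with $A=A_0/\ln2$.

For the upper bound we use the rule of \cite{DDHM}. Let $a=1-L/8$, and keep the first offered clause that lies inside the first $\lceil an\rceil$ variables, if there is one. After $rn$ steps there are whp $(1-(1-a^k)^l+o(1))rn$ such clauses, and they are independent and uniform on these variables. By the first moment method they are whp unsatisfiable once
\[
r>\frac{a}{1-(1-a^k)^l}\,2^k\ln2 .
\]
As $a\le(1-L/16)^2$, it suffices to check that $(1-a^k)^l\le L/16$. Write $z=l/\ln k$ and $\xi=\ln(2+z)$. If $\xi\le4$, then $1-a^k\le kL/8\le \frac12k^{-1/(l-1)}$, so
\[
(1-a^k)^l\le \frac{kL}{8}\cdot\frac1{2k}=\frac L{16}.
\]
If $\xi>4$, then $z>52$ and $a^k\ge e^{-kL/4}\ge(2+z)^{-1/4}$. Hence $(1-a^k)^l\le k^{-z(2+z)^{-1/4}}\le k^{-3}\le L/16$.

\medskip

Before proving Lemma \ref{MainLem} we describe the plan. In \cite{Pe}, the rule acts through bias: it makes some assignments less likely than others to be falsified. We cancel the bias by weighting each assignment with the inverse of its conditional survival probabilities. We also delete the assignments that the rule is attacking, and those that have too much weight nearby. Very little weight is lost in this way, and two assignments sampled by weight are nearly orthogonal. It follows that most clauses remove a small fraction of the weight. This does not exclude a single clause that removes all of it. But every literal of such a clause must come from a small set, so these clauses are rare. We shorten them to two literals and absorb them into a sparse random 2-SAT formula, to which the following classical result applies.

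\begin{prop}[\cite{CR,Go}]\label{2sat}
For fixed $r<1$, a formula of at most $rn$ independent uniformly random 2-clauses is satisfiable whp.
\end{prop}

Several other ingredients have precedents. Weighted second moments for $k$-SAT are due to \cite{AP}, with different, non-adaptive weights. Discarding solutions that lie in large clusters is an idea of Coja-Oghlan and Zdeborov\'a \cite{CZ}. Comparisons between clauses of different lengths appear in \cite{Fr}, and by way of frozen variables in \cite{OA,Ga}. There a short clause is replaced by many long ones, and here we go in the opposite direction.

\subsection{Weights}

Fix
\[
q=2^{-k},\quad K=2l,\quad \delta=\frac{\ln(2K)}k,\quad \eps=k^{-5},\quad \theta=k^{-3},\quad \eta=\frac1{Kk^{12}} .
\]
Since $K\le 2e^{k/100}$ and $\ln(10/9)>0.1$, we have
\begin{equation}\label{small}
\delta\le0.011\qquad\text{and}\qquad Kq\le K(0.9)^k\le \eta^2/1000 .
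\end{equation}
In both cases of Lemma \ref{MainLem}, $qm\le n\ln2$.

List the literals of each kept clause in a uniformly random order. Then $\nu_t$ becomes a permutation-invariant law on sequences $C=(y_1,\dots,y_k)$ of literals on distinct variables. Let $u$ be the uniform law on all $(2n)^k$ sequences of literals, with repetitions allowed. By (\ref{U}), $\nu_t\le Ku$.

Let $\rho(\sigma,\tau)=\frac1n\sum_v\sigma_v\tau_v$. Call $\sigma$ and $\tau$ \emph{correlated} if $|\rho(\sigma,\tau)|>\eta$. Let $B(\sigma)$ be the Hamming ball of radius $\delta n$ around $\sigma$; it has at most $e^{H(\delta)n}$ elements. Let $p_t(\sigma)$ be the $\nu_t$-probability that $\sigma$ falsifies $C$, and $p_t(\sigma,\tau)$ the probability that both $\sigma$ and $\tau$ do. If $\sigma$ and $\tau$ agree on $\alpha n$ variables, then a uniform literal is false under both with probability $\alpha/2=(1+\rho)/4$. Therefore
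\begin{equation}\label{pairp}
p_t(\sigma,\tau)\le Kq\,\alpha^k .
\end{equation}
We also need a version of $p_t$ that tracks one literal of the clause:
\[
e_t(\sigma)=\sum_{y}\Big|\nu_t(y_1=y;\ y_2,\dots,y_k\text{ false under }\sigma)-2q\,\nu_t(y_1=y)\Big| .
\]

\begin{defn}
Let $w_0(\sigma)=2^{-n}$ for all $\sigma$. At step $t\ge1$, call $\sigma$ \emph{targeted} if $p_t(\sigma)>(1+\eps)q$ or $e_t(\sigma)>\eps q$, and \emph{crowded} if $w_{t-1}(B(\sigma))>e^{-\theta n}$. Set
\begin{align*}
w_t^-(\sigma)&=w_{t-1}(\sigma)\,\1\{\sigma\text{ is neither targeted nor crowded at step }t\},\\
w_t(\sigma)&=w_t^-(\sigma)\,\frac{\1\{\sigma\text{ satisfies }C_t\}}{1-p_t(\sigma)} .
\end{align*}
\end{defn}

The function $w_t^-$ is $\F_{t-1}$-measurable, $\E[w_t(\sigma)\mid\F_{t-1}]=w_t^-(\sigma)$, and $w_t$ is supported on solutions of $\Phi_t$. Also
\begin{equation}\label{growth}
w_t(\sigma)\le(1+(1+2\eps)q)\,w_t^-(\sigma)\le(1+2q)\,w_t^-(\sigma),
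\end{equation}
and hence
\begin{equation}\label{ball}
w_t(B(\sigma))\le\exp\big((H(\delta)-\ln2)n+(1+2\eps)qt\big).
\end{equation}
For $w\ge0$, let $Q(w)$ be the sum of $w(\sigma)w(\tau)$ over all ordered correlated pairs, including those with $\sigma=\tau$.

\begin{lem}\label{PairLem}
Whp, $Q(w_t)\le e^{-\eta^2n/4}$ for all $0\le t\le m$.
\end{lem}

\begin{proof}
The total weight is a nonnegative supermartingale starting at $1$, so whp it never exceeds $n$. If $w_t(\sigma)>0$, then $w_t(B(\sigma))\le2e^{-\theta n}$. For $t=0$ this follows from (\ref{ball}), and for $t\ge1$ it follows from (\ref{growth}), because $\sigma$ was not crowded. Thus whp the pairs at distance at most $\delta n$ contribute at most $2ne^{-\theta n}$, for every $t$.

Now let $\sigma,\tau$ be correlated and agree on $\alpha n<(1-\delta)n$ variables. If neither is deleted at step $t$, then the product of their weights is multiplied in conditional expectation by
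\[
\frac{1-p_t(\sigma)-p_t(\tau)+p_t(\sigma,\tau)}{(1-p_t(\sigma))(1-p_t(\tau))}\le1+(1+2q)^2Kq\,\alpha^k .
\]
So $\E[w_t(\sigma)w_t(\tau)]\le4^{-n}\exp(0.7K\alpha^kn)$. The expected contribution of all pairs with a given $\alpha$ is therefore at most
\[
\exp\big(n\,[H(\alpha)-\ln2+0.7K\alpha^k]\big).
\]
For $\alpha\le0.9$ the bracket is at most $-\eta^2/3$, by (\ref{small}) and the bound $H(\alpha)\le\ln2-(2\alpha-1)^2/2$. For $0.9<\alpha<1-\delta$ we have $K\alpha^k\le Ke^{-\delta k}=1/2$, so the bracket is at most $H(0.9)-\ln2+0.35<-0.01$. These pairs thus contribute at most $(n+1)e^{-\eta^2n/3}$ in expectation. Markov's inequality and a union bound over $t$ finish the proof.
\end{proof}

The next lemma says that a rule cannot attack many nearly orthogonal assignments at once.

\begin{lem}\label{TargetLem}
Let $M=\lceil2K/(\eps q)^2\rceil$. For every $w\ge0$ and every $t$, the assignments targeted at step $t$ have total weight at most $2M\sqrt{Q(w)}$.
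\end{lem}

\begin{proof}
Let $T$ be one of the sets $\{\sigma: p_t(\sigma)>(1+\eps)q\}$ and $\{\sigma: e_t(\sigma)>\eps q\}$. For $\sigma\in T$ define, respectively,
\begin{align*}
h_\sigma(C)&=\1\{\sigma\text{ falsifies }C\}-q,\\
h_\sigma(C)&=s_\sigma(y_1)\big(\1\{y_2,\dots,y_k\text{ false under }\sigma\}-2q\big),
\end{align*}
where $s_\sigma(y)=\pm1$ is the sign of the $y$-th difference in $e_t(\sigma)$. In both cases $|h_\sigma|\le1$ and $\E_{\nu_t}h_\sigma>\eps q$. With $\rho=\rho(\sigma,\tau)$, the inner product $\E_u[h_\sigma h_\tau]$ equals, respectively,
\[
q^2\big((1+\rho)^k-1\big)\qquad\text{or}\qquad 4q^2\big((1+\rho)^{k-1}-1\big)\,\E_u[s_\sigma(y_1)s_\tau(y_1)] .
\]
Both are at most $8k\eta q^2$ when $|\rho|\le\eta$. Suppose that $T$ contains $M$ pairwise uncorrelated assignments, and let $h$ be the average of their functions. Then
\[
(\eps q)^2<\E_{\nu_t}h^2\le K\,\E_uh^2\le \frac KM+8Kk\eta q^2\le(\eps q)^2,
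\]
a contradiction.

Hence, if $w(T)>0$ and we draw $M$ independent elements of $T$ with probabilities proportional to $w$, then some two of them are correlated. A union bound gives $1\le M^2Q(w)/w(T)^2$.
\end{proof}

\subsection{Crowded assignments}

\begin{lem}\label{CrowdLem}
Under either hypothesis of Lemma \ref{MainLem}, whp for all $0\le t\le m$ the set
\[
T_t=\{\sigma: w_t(B(\sigma))>e^{-\theta n}\}
\]
satisfies $w_t(T_t)\le e^{-\eta^2n/10}$.
\end{lem}

In case (a), $T_t$ is empty by (\ref{ball}). In case (b) it is empty for $qt\le n/2$, because $H(0.011)<0.07$. So for the rest of this subsection we assume (b) and fix $t\le m$ with $qt>n/2$.

We will show that two surviving assignments are unlikely to differ on variables of large degree. Define the normalized degrees
\[
\lambda_v=q\sum_{s\le t}\nu_s(x_v\text{ occurs in }C).
\]
For a set $U$ of variables and an integer $J\ge1$, call $(U,J)$ \emph{admissible} if
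\[
kK\,\Pr[\Bin(k,|U|/n)>J]\le k^{-4}.
\]
For a nonnegative vector $b=(b_v)$ and a set $D$ of variables, put
\[
\cost_b(D)=\max\Big\{\frac1J\sum_{v\in U}b_v\ :\ U\subseteq D,\ (U,J)\text{ admissible}\Big\}.
\]

\begin{lem}\label{CostLem}
Suppose that $w_t(\sigma)w_t(\tau)>0$, and let $D$ be the set on which $\sigma$ and $\tau$ differ. Then
\[
\sum_{s\le t}p_s(\sigma,\tau)\le(c+3k^{-4})n-\cost_\lambda(D).
\]
\end{lem}

\begin{proof}
Neither assignment was targeted at any step $s\le t$. Let $(U,J)$ be admissible with $U\subseteq D$, and let $N$ count the variables of $C$ in $U$. A clause with $N\ge1$ cannot be falsified by both $\sigma$ and $\tau$, and $\1\{N\ge1\}\ge N/J-k\1\{N>J\}$. Hence
\[
p_s(\sigma,\tau)\le p_s(\sigma)-\frac1J\E_{\nu_s}[N;\ \sigma\text{ falsifies }C]+k\,\nu_s(\sigma\text{ falsifies }C,\ N>J).
\]
Under $u$, given that $\sigma$ falsifies $C$, the variables of $C$ are independent and uniform. So the last term is at most $k^{-4}q$. Let $y^\sigma_v$ be the literal of $x_v$ that is false under $\sigma$. By permutation invariance and the bound $e_s(\sigma)\le\eps q$,
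\[
\E_{\nu_s}[N;\ \sigma\text{ falsifies }C]\ge2qk\sum_{v\in U}\nu_s(y_1=y_v^\sigma)-k\eps q .
\]
The same bounds hold with $\sigma$ and $\tau$ exchanged. For $v\in U$, the literals $y_v^\sigma$ and $y_v^\tau$ are the two literals of $x_v$. Averaging the two inequalities therefore gives
\[
p_s(\sigma,\tau)\le(1+3k^{-4})q-\frac qJ\sum_{v\in U}\nu_s(x_v\text{ occurs in }C).
\]
Now sum over $s$.
\end{proof}

Next we use (\ref{D}) to show that few variables have small degree. This is where the function $L$ comes from.

\begin{lem}\label{SumLem}
Let $b_v=\lfloor\lambda_v\rfloor$. There is an absolute constant $A_1$ such that, for every history of the process,
\[
\sum_{|D|\le\delta n}e^{-\cost_b(D)}\le e^{A_1Ln}.
\]
\end{lem}

\begin{proof}
For any fixed $J$, the sets $D$ with $(D,J)$ admissible contribute at most
\begin{equation}\label{prod}
\prod_v\big(1+e^{-b_v/J}\big)\le\exp\Big(e\sum_ve^{-\lambda_v/J}\Big).
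\end{equation}
Let $N_U$ count the variables of a clause in $U$. By (\ref{D}) and $qt>n/2$, for every set $U$ and every $j>0$,
\begin{equation}\label{deg}
\sum_{v\in U}\lambda_v=q\sum_{s\le t}\E_{\nu_s}N_U\ge\frac n2\,j\,\pi(N_U\ge j)^l .
\end{equation}
Relabel the variables so that $\lambda_1\le\dots\le\lambda_n$.

\smallskip
\emph{Case 1: $l\le(\ln k)/10$.} Here $3^l\le k^{0.11}$ and $K\le k$. If $|U|=i\le n/k$, then $\pi(N_U\ge1)\ge1-e^{-ki/n}\ge ki/(2n)$. So (\ref{deg}) gives
\begin{equation}\label{deg1}
\sum_{v\in U}\lambda_v\ge\frac n2\Big(\frac{ki}{2n}\Big)^l,\qquad\text{and in particular}\qquad\lambda_i\ge\frac k4\Big(\frac{ki}{2n}\Big)^{l-1}.
\end{equation}
For $i>n/k$ it follows that $\lambda_i\ge(k/4)3^{-l}\ge\sqrt k$.

Take $J=12l$ and $\delta_1=k^{-1-1/(2l)}$. Every set of size at most $\delta_1n$ is admissible with this $J$, since $\Pr[\Bin(k,\delta_1)>J]\le(k\delta_1)^J=k^{-6}$. Moreover,
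\begin{align*}
\sum_ve^{-\lambda_v/J}&\le\int_0^\infty\exp\Big(-\frac k{48l}\Big(\frac{ks}{2n}\Big)^{l-1}\Big)ds+ne^{-\sqrt k/J}\\
&\le\frac{2n}k\Big(\frac{48l}k\Big)^{1/(l-1)}\Gamma\Big(\frac l{l-1}\Big)+\frac n{k^2}=O(Ln).
\end{align*}
By (\ref{prod}), the sets of size at most $\delta_1n$ contribute $e^{O(Ln)}$.

Any larger set $D$ has a subset of size $\lfloor\delta_1n\rfloor\le n/k$. By (\ref{deg1}),
\[
\cost_b(D)\ge\frac1J\Big(\frac n2\Big(\frac{k\delta_1}3\Big)^l-\frac nk\Big)\ge\frac nJ\Big(\frac{k^{-0.61}}2-\frac1k\Big)\ge k^{-2/3}n .
\]
Since $\delta\le(\ln k)/k$, this is at least $H(\delta)n$. So the larger sets contribute at most $1$ in total.

\smallskip
\emph{Case 2: $l>(\ln k)/10$.} As before, let $z=l/\ln k$ and $\xi=\ln(2+z)$. Now $k^{-1/(l-1)}\ge e^{-20}$, so $\xi/k=O(L)$. Take $J=\lceil10\ln(kK)\rceil$. Every set of size at most $\delta n$ is admissible, since
\[
\Pr[\Bin(k,\delta)>J]\le e^{2k\delta-J}\le4K^2(kK)^{-10}.
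\]
Let $U$ consist of the first $\lceil32\xi n/k\rceil$ variables, a number less than $n$. Under $\pi$, the count $N_U$ is hypergeometric with mean $k|U|/n\ge32\xi$. A hypergeometric variable with mean $d$ is less than $d/2$ with probability at most $e^{-d/8}$ \cite[Theorem 2.10]{JLR}. Put $\kappa=\exp(-2le^{-4\xi})\le(1-e^{-4\xi})^l$. Then (\ref{deg}), with $j=k|U|/(2n)$, gives $\sum_{v\in U}\lambda_v\ge\kappa k|U|/4$. Hence $\lambda_v\ge\kappa k/4$ for all $v\notin U$, and
\[
\sum_ve^{-\lambda_v/J}\le|U|+ne^{-\kappa k/(4J)} .
\]
We have $2le^{-4\xi}=2z(2+z)^{-4}\ln k\le(\ln k)/4$, so $\kappa\ge k^{-1/4}$. If $l\le k$, then $J=O(\ln k)$ and $e^{-\kappa k/(4J)}\le1/k$. If $l>k$, then $\kappa\ge1/e$ and $J=O(\xi)$, so $e^{-\kappa k/(4J)}\le4eJ/k=O(\xi/k)$. In both cases $\sum_ve^{-\lambda_v/J}=O(Ln)$, and (\ref{prod}) applies.
\end{proof}

The rule chooses the degrees adaptively, and a direct union bound over degree sequences would cost more than $e^{O(Ln)}$. We avoid this loss by sharing one union bound among many pairs of assignments.

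\begin{proof}[Proof of Lemma \ref{CrowdLem}]
Set $A_0=A_1+1$ and $R=k^5$. Let
\[
Z_t=\sum\ \prod_{i=1}^Rw_t(\sigma_i)w_t(\tau_i),
\]
where the sum is over all pairwise uncorrelated $\sigma_1,\dots,\sigma_R$ and all $\tau_i\in B(\sigma_i)$.

Fix one such tuple. Two of its members with different indices agree on at most $((1+\eta)/2+2\delta)n\le0.6n$ variables. By Bonferroni's inequality and (\ref{pairp}), the conditional probability that all $2R$ members satisfy $C_s$ is at most
\[
\exp\Big(-\sum_i\big(p_s(\sigma_i)+p_s(\tau_i)\big)+\sum_ip_s(\sigma_i,\tau_i)+2R^2Kq(0.6)^k\Big).
\]
For $p\le2q$ we have $1/(1-p)\le e^{p+4q^2}$. Also $8Rq+2R^2K(0.6)^k\le1$. It follows that
\[
V_s=\prod_iw_s(\sigma_i)w_s(\tau_i)\cdot\exp\Big(-qs-\sum_{j\le s}\sum_ip_j(\sigma_i,\tau_i)\Big)
\]
is a supermartingale, with $V_0=4^{-Rn}$.

Let $b$ be any possible value of the vector $\lfloor\lambda\rfloor$, and let $D_i$ be the set on which $\sigma_i$ and $\tau_i$ differ. On the event $\lfloor\lambda\rfloor=b$, Lemma \ref{CostLem} gives
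\[
\prod_iw_t(\sigma_i)w_t(\tau_i)\le V_t\,e^{n}\prod_i\exp\big((c+3k^{-4})n-\cost_b(D_i)\big).
\]
Take expectations, sum over the $\sigma_i$ and $D_i$, and apply Lemma \ref{SumLem}:
\[
\E[Z_t;\ \lfloor\lambda\rfloor=b]\le e^n\exp\big(Rn\,(c-\ln2+3k^{-4}+A_1L)\big).
\]
Since $\sum_v\lambda_v=kqt\le kn$, there are at most $\binom{(k+1)n}{n}\le e^{kn}$ possible vectors $b$. Using $c\le\ln2-A_0L$ and $L\ge k^{-2}\ln2$, we obtain
\[
\E Z_t\le\exp\big(Rn(-L+5k^{-4})\big)\le e^{-3\theta Rn}.
\]

So whp $Z_t\le e^{-2\theta Rn}$ for all the times $t$ under consideration, and the conclusion of Lemma \ref{PairLem} holds. On this event, suppose that $w_t(T_t)>e^{-\eta^2n/10}$. Then $R$ independent samples from $T_t$, drawn according to $w_t$, are pairwise uncorrelated with probability at least $1-R^2Q(w_t)/w_t(T_t)^2\ge1/2$. Hence
\[
Z_t\ge\tfrac12\,w_t(T_t)^Re^{-\theta Rn}.
\]
This gives $w_t(T_t)\le2e^{-\theta n}$, a contradiction because $\theta>\eta^2$.
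\end{proof}

\subsection{Reduction to 2-SAT}

Let $G_t$ be the event that, for all $1\le s\le t$, we have $Q(w_{s-1})\le e^{-\eta^2n/4}$ and the total weight of $w_{s-1}-w_s^-$ is at most $2e^{-\eta^2n/10}$. These events decrease in $t$, and $G_t\in\F_{t-1}$ for $t\ge1$. By Lemmas \ref{PairLem}, \ref{TargetLem} and \ref{CrowdLem}, $G_m$ holds whp.

Define
\[
\gamma_t=e^{-\eta^2n/40}(1+24Kq^2)^{-t},\qquad g_t(W)=\min\{1,\gamma_t/W\},
\]
with $g_t(0)=1$. By (\ref{small}), $\gamma_t\ge e^{-\eta^2n/20}$ for $t\le m$. Each $g_t$ is nonincreasing and $(1/\gamma_t)$-Lipschitz, and $g_t\le g_{t-1}$.

The next lemma says that one step of the process does no more harm than a uniformly random 2-clause added with probability $q^2$.

\begin{lem}\label{ShortLem}
Let $S$ be a fixed set of assignments, and let $Y$ be the solution set of a uniformly random 2-clause. For $1\le t\le m$, on the event $G_t$,
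\[
\E\big[g_t(w_t(S))\mid\F_{t-1}\big]\le(1-q^2)\,g_{t-1}(w_t^-(S))+q^2\,\E_Y\,g_{t-1}(w_t^-(S\cap Y)).
\]
\end{lem}

\begin{proof}
Let $W=w_t^-(S)$. If $W\le\gamma_{t-1}$, the right side equals $1$ and there is nothing to prove. Otherwise let $\mu$ be the probability measure on $S$ proportional to $w_t^-$. Two independent samples from $\mu$ are correlated with probability at most $Q(w_{t-1})/W^2\le e^{-3\eta^2n/20}$. Write $f(C)$ for the $\mu$-probability that $C$ is falsified. Then
\begin{align}
\E_uf^2&=\E_{\mu\otimes\mu}\Big(\frac{1+\rho}4\Big)^k\le2q^2,\label{f2}\\
\sum_v(\E_\mu\sigma_v)^2&=n\,\E_{\mu\otimes\mu}\,\rho\le2\eta n.\label{mag}
\end{align}

Write $w_t(S)=W(1+X)$, where $X$ is a function of the clause $C=C_t$. By the definition of the weights and (\ref{growth}),
\[
\E_{\nu_t}X=0\qquad\text{and}\qquad -f\le X\le(1+2q)(1-f)-1\le2q .
\]
So (\ref{f2}) gives $\E_{\nu_t}X^2\le2Kq^2+4q^2\le3Kq^2$.

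Call $C$ \emph{dangerous} if $f(C)>3/4$. If $C$ is not dangerous, then $1+X\ge1/4$, and so $1/(1+X)\le1-X+4X^2$. If $C$ is dangerous, then $X<0$, and so $1\le1-X+4X^2$. In this case we shorten $C$ to $y_1\vee y_2$, with solution set $Y(y_1,y_2)$. Since the sub-clause implies $C$, we have $w_t(S)\ge w_t^-(S\cap Y(y_1,y_2))$. Put
\[
\Delta(y_1,y_2)=g_t\big(w_t^-(S\cap Y(y_1,y_2))\big)-\frac{\gamma_t}W\ \ge\ 0 .
\]
In both cases we have shown that
\begin{equation}\label{point}
g_t(w_t(S))\le\frac{\gamma_t}W(1-X+4X^2)+\1\{C\text{ is dangerous}\}\,\Delta(y_1,y_2).
\end{equation}

Every literal of a dangerous clause is false with $\mu$-probability more than $3/4$. By (\ref{mag}) there are at most $8\eta n$ such literals. Hence the $\nu_t$-probability that $C$ is dangerous and begins with a given pair $(y_1,y_2)$ is at most
\[
K(4\eta)^{k-2}(2n)^{-2}\le q^2(2n)^{-2}.
\]
It is zero if the two literals share a variable. Taking expectations in (\ref{point}) therefore gives
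\[
\E\big[g_t(w_t(S))\mid\F_{t-1}\big]\le\frac{\gamma_t}W(1+12Kq^2-q^2)+q^2\,\E_Y\,g_t(w_t^-(S\cap Y)).
\]
The lemma follows, since $1+12Kq^2-q^2\le(1-q^2)(1+24Kq^2)$ and $g_t\le g_{t-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{MainLem}]
Let $Y_1,\dots,Y_m$ be random sets, independent of each other and of the process. With probability $q^2$, $Y_t$ is the solution set of a uniformly random 2-clause, and otherwise it is $\{\pm1\}^n$. Put
\[
S_t=\bigcap_{t<s\le m}Y_s,\qquad \Psi_t=\E\big[\1_{G_t}\,g_t(w_t(S_t))\big].
\]
Condition on $\F_{t-1}$ and $S_t$, and apply Lemma \ref{ShortLem} with $S=S_t$. Since $S_{t-1}=S_t\cap Y_t$,
\[
\Psi_t\le\E\big[\1_{G_t}\,g_{t-1}(w_t^-(S_{t-1}))\big]\le\Psi_{t-1}+2e^{-\eta^2n/20}.
\]
The second inequality uses the Lipschitz bound on $g_{t-1}$ and the bound on the deleted weight in $G_t$. Hence $\Psi_m\le\Psi_0+o(1)$.

The set $S_0$ is the solution set of a uniformly random 2-SAT formula with $\Bin(m,q^2)$ clauses, and whp this number is at most $qn$. By Proposition \ref{2sat} the formula is satisfiable whp. As it involves at most $2qn$ variables, whp $w_0(S_0)\ge4^{-qn}$. By (\ref{small}),
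\[
\Psi_0\le4^{qn}e^{-\eta^2n/40}+o(1)=o(1).
\]
Finally, if $\Phi_m$ is unsatisfiable, then $w_m$ vanishes and $g_m(w_m(S_m))=1$. Therefore
\[
\Pr[\Phi_m\text{ is unsatisfiable}]\le\Pr[G_m\text{ fails}]+\Psi_m=o(1).\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}

The power of choice in random $k$-SAT is very one-sided. Three choices can raise the threshold by a factor exponential in $k$ \cite{Pe,DDHM}, but they can lower it only by a factor $1+\Theta(k^{-3/2})$.

Theorem \ref{MainThm} requires $k$ to be large, and we have made no effort to optimize $k_0$ or $A$. In Lemma \ref{SumLem}, the main contribution comes from variables of small degree, which need not have degree zero. It may therefore be better to rank the variables than to split them into two classes.

\begin{question}
Does $k^2\,(1-r^-(k,2)/r_k)$ converge as $k\to\infty$, and if so, which rule attains the limit?
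\end{question}

Our argument is specific to on-line rules. If all the offers are known in advance, then earlier choices can reveal information about later clauses, and (\ref{U}) can fail.

\begin{question}
Can an off-line rule with a constant number of choices lower the threshold by a constant factor for all $k$?
\end{question}

Finally, Lemma \ref{ShortLem} uses the fact that a constraint is implied by a shorter one that leaves many of its variables unexamined. The constraints of graph coloring have no such shortening.

\begin{question}
How early can an Achlioptas rule make a random graph non-$k$-colorable?
\end{question}

\end{document}
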